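\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\oD}{\overline D}

\title{\LARGE\bfseries Hypothesis Selection in Optimal Time via Tilted Medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In hypothesis selection, we have sample and density access to distributions $H_1,\ldots,H_n$ and sample access to a target $P$, and we compete with $\OPT=\min_i\TV(P,H_i)$.
We show that an index $\hat i$ with $\TV(P,H_{\hat i})\le3\OPT+\eps$ can be found with probability at least $1-\delta$ in $O(n\eps^{-2}\log(2/\delta))$ time, from the optimal number of target samples and for all $n$, $\eps$, and $\delta$.
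We also prove a matching lower bound that holds even when $\OPT=0$, which determines the time complexity of proper selection up to a constant factor.
The same running time suffices for the optimal factor $3-2/n$ with mixtures and the optimal factor $2$ with improper outputs.
For all three guarantees, the best previous bound was $O(n\eps^{-2}\log(n/\delta))$, due to Zou and to Aamand, Aliakbarpour, Chen, Silwal, Stevens, and Zou (2026).
\end{abstract}

\section{Introduction}

Hypothesis selection asks us to explain data from an unknown source almost as well as the best of $n$ proposed distributions does.
The number of samples needed for this task grows like $\log n$, and the fastest known algorithms with optimal accuracy evaluate every hypothesis on every sample.
We show that most of these evaluations can be avoided, and we determine how many are needed.

Formally, the input is a class $\cH=\{H_1,\ldots,H_n\}$ of distributions that we can sample and whose densities we can evaluate, together with samples from a target $P$.
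With $\OPT=\min_i\TV(P,H_i)$, an algorithm has approximation factor $C$ if its output $Q$ satisfies
\[
 \TV(P,Q)\le C\cdot\OPT+\eps
\]
with probability at least $1-\delta$.
The output may be required to lie in $\cH$ (\emph{proper} selection), may be a \emph{mixture} of members of $\cH$, or may be unrestricted (\emph{improper} selection).

\paragraph{Statistical guarantees.}
If the sample size may not depend on the domain, the best factor is $3$ for proper selection~\cite{Yat85,BKM19,AACS26}, $3-2/n$ for mixtures~\cite{AACS26}, and $2$ for improper selection~\cite{CDSS14,BKM19,BBEKM21}.
In each case the sample complexity is $\Theta(\eps^{-2}\log(n/\delta))$; see~\cite{AACSSZ26,KST26}.

\paragraph{Computational guarantees.}
Factor $3$ was first reached in time nearly linear in $n$ by Aliakbarpour, Bun, and Smith~\cite{ABS24}.
Aamand, Aliakbarpour, Chen, and Silwal improved their bound and proposed $\tilde O(n\eps^{-2}\log(1/\delta))$ as the goal~\cite[Question~2]{AACS26}.
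Zou~\cite{Zou26} met this goal with time $O(n\eps^{-2}\log(n/\delta))$.
Aamand et al.~\cite{AACSSZ26} extended that bound to mixtures and improper outputs, and Kale, Shaeiri, and Talwar~\cite{KST26} independently obtained factor $2$ using density comparisons in place of density values.
Time linear in $n$ was known for the larger factor $9$~\cite{AAC23}.
Table~\ref{tab:prior} lists these results.
We remove the remaining $\log n$ without losing anything in the factor or the sample complexity.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Algorithm & Factor & Running time & Comments\\
\midrule
Knockout tournament~\cite{AAC23} & $9$ & $O(n\eps^{-2}\log(1/\delta))$ & $\delta\ge n^{-1/5}$\\
Semi-distances~\cite{AACS26} & $3$ & $\tilde O(n\eps^{-2}/\delta)$ & $\delta>1/n$\\
Weighted medians~\cite{Zou26} & $3$ & $O(n\eps^{-2}\log(n/\delta))$ & \\
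Weighted quantiles~\cite{AACSSZ26} & $3,\ 3-\frac2n,\ 2$ & $O(n\eps^{-2}\log(n/\delta))$ & \\
Weighted quantiles~\cite{KST26} & $2$ & $O((n\eps^{-2}+\eps^{-4}\log\frac1\eps)\log\frac n\delta)$ & comparison oracle\\
\midrule
Theorems~\ref{thm:proper} and~\ref{thm:other} & $3,\ 3-\frac2n,\ 2$ & $O(n\eps^{-2}\log(2/\delta))$ & \\
Theorem~\ref{thm:lower} & any & $\Omega(n\eps^{-2}\log(1/\delta))$ & proper or mixture\\
\bottomrule
\end{tabular}
\caption{Running times with $O(\eps^{-2}\log(2n/\delta))$ target samples. The first row is quoted from~\cite[Table~1]{AACS26}. The bound of~\cite{KST26} counts expected oracle calls.}
\label{tab:prior}
\end{table}

\begin{theorem}[Proper selection in optimal time]
\label{thm:proper}
For all $n\ge1$, $0<\eps\le1$, and $0<\delta<1$, Algorithm~\ref{alg:proper} draws $O(\eps^{-2}\log(2n/\delta))$ target samples and takes $O(n\eps^{-2}\log(2/\delta))$ time in the worst case.
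With probability at least $1-\delta$, its output $H_{\hat i}\in\cH$ satisfies
\[
 \TV(P,H_{\hat i})\le3\OPT+\eps.
\]
\end{theorem}

Neither a larger approximation factor nor more samples can make selection faster.

\begin{theorem}[Matching lower bound]
\label{thm:lower}
Let $n\ge2$, $0<\eps\le1/10$, and $0<\delta\le1/4$.
Suppose that an algorithm outputs an index or a vector of mixture weights, and achieves $\TV(P,Q)\le\eps$ with probability at least $1-\delta$ whenever $P\in\cH$.
Then on some instance with $P\in\cH$ it makes $\Omega(n\eps^{-2}\log(1/\delta))$ oracle calls in expectation.
\end{theorem}

The upper bound extends to the other two kinds of output.

\begin{theorem}[Mixtures and improper selection]
\label{thm:other}
With the parameter range, sample complexity, running time, and success probability of Theorem~\ref{thm:proper}, one can compute
\begin{enumerate}
\item[(a)] the weights of a mixture $Q$ of $\cH$ with $\TV(P,Q)\le(3-2/n)\OPT+\eps$;
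\item[(b)] a sampler for a distribution $Q$ with $\TV(P,Q)\le2\OPT+\eps$. Each draw takes $O(n\eps^{-1/2}\log(2/\eps))$ time and uses no target samples.
\end{enumerate}
\end{theorem}

For comparison, a draw costs $O(n\eps^{-1}\log(1/\eps))$ time in~\cite{AACSSZ26}, while the number of oracle calls per draw in~\cite{KST26} does not depend on $n$.
Our constants are large, and we have not tried to optimize them.

\subsection{Overview of the method}

We start from the scheme of Zou~\cite{Zou26}.
It runs multiplicative weights over the hypotheses, forms the pointwise weighted median $u$ of their densities, and tests $u$ against $P$ using the signs of $h_i-u$, with ties valued so that the tests balance.
It then returns the hypothesis closest to the medians on average.
Each of its $\Theta(\eps^{-2}\log(n/\delta))$ rounds consumes one target sample, so the number of rounds cannot be reduced.
We must instead spend $O(n/L)$ time on an average round, where $L\approx\log(n/\delta)/\log(1/\delta)$.

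The first step is to update few weights.
A hypothesis of weight $w$ is updated with probability $(1+w)/(L+w)$, which is about $1/L$ for a typical hypothesis and increases as the hypothesis gains weight.
A concave potential shows that any one fixed hypothesis, in particular the best one, still has average gain $O(\eps)$.
Observing only some of the experts in each round is the setting of~\cite{SBC13}, and changing the potential to remove a logarithm from a regret bound goes back to~\cite{AB09}.

The second step is to avoid reading all $n$ densities when computing the median.
In most rounds we use a random committee of polylogarithmic size; sparsifying the weights by sampling also appears in~\cite{KST26}.
For small $\eps$, the resulting bias is too large.
We cancel it by doing the exact computation with probability $1/L$ and multiplying the correction by $L$, as in randomized multilevel Monte Carlo~\cite{RG15}.
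This requires the committee's answer to be close to the exact one.
Ordinary medians lack this property, since a tiny change of the weights can move them across a wide gap.

We therefore \emph{tilt} the tests: where $h_i>u$, the sign $1$ is replaced by $2-u/h_i$.
The test value now determines $u/h_i$, so the importance weights can be written as Lipschitz functions of the tests, and the tests are stable under sampling.
Although the tilted tests take values outside $[-1,1]$, the nonnegativity of the target density leaves enough room to retain all three optimal factors (Lemma~\ref{lem:pointwise}).

Finally, we find the hypothesis closest to the tilted medians by best-arm identification~\cite{EMM06}, using a constant amount of stored data from each round.

\section{Preliminaries}

\subsection{Problem setting and computational model}

Let $p,h_1,\ldots,h_n$ be the densities of $P,H_1,\ldots,H_n$ with respect to a $\sigma$-finite measure $\mu$.
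We work in the exact-real model of~\cite{Zou26}.
Drawing from $P$ or from any $H_i$ and evaluating any $h_i(x)$ are \emph{oracle calls} of unit cost.
Arithmetic, comparisons, rounding, memory accesses, and uniform random draws also have unit cost.
For convenience we draw uniform numbers from $(0,1]$.
Each such number only selects one of $O(n)$ intervals, so uniform integers simulate these draws with arbitrarily small error.

\subsection{Notation and parameters}

Logarithms written $\log$ are binary, $z_+=\max\{z,0\}$, and integrals are with respect to $\mu$ unless stated otherwise.
A finite measure $U$ with density $u$ has mass $|U|=\int u$, and $\|U-H_i\|_1=\int|u-h_i|$.
We fix an index $i^*$ with $\TV(P,H_{i^*})=\OPT$.

Let $c_0>0$ be a sufficiently small absolute constant, and let $\beta$ be the largest power of $1/2$ with $\beta^2\le c_0\eps$.
In particular, we assume $\beta\le1/216$.
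Set
\[
 \eta=\beta^2,\qquad
 \ell=\Bigl\lceil\log\frac8\delta\Bigr\rceil,\qquad
 L=\Bigl\lceil\frac{\log(4n)}{\ell}\Bigr\rceil,\qquad
 T=\frac{L\ell}{\eta^2},\qquad
 K=216L,\qquad k=K^8.
\]
Then
\begin{equation}
\label{eq:parameters}
 T=O(\eps^{-2}\log(2n/\delta)),\qquad
 T/L=O(\eps^{-2}\log(2/\delta)),\qquad
 k\sqrt n=O(n/L),
\end{equation}
where the last bound uses $L\le\log(4n)$.
Constants hidden in error bounds never depend on $c_0$, so it suffices to prove the upper bounds with additive error $O(\eta)$.

\subsection{Probabilistic tools}

Ville's inequality states that a nonnegative supermartingale starting at $M_0>0$ ever reaches $cM_0$ with probability at most $1/c$.
We also use Hoeffding's inequality and the following two results.

\begin{lemma}[Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90}]
\label{lem:dkw}
Let $\Delta$ be the supremum distance between a distribution function on $\mathbb R$ and the empirical distribution function of $k$ independent samples.
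Then $\Pr\{\Delta>z\}\le2e^{-2kz^2}$ for all $z>0$. Consequently, $\E\Delta\le2/\sqrt k$.
\end{lemma}

\begin{lemma}[Median elimination~{\cite[Theorem~10]{EMM06}}]
\label{lem:elimination}
Given unit-time sample access to $n$ distributions on $[-1,1]$, one can find, in $O(n\ell/\eta^2)$ time and with probability at least $1-2^{-\ell}$, one whose mean is within $\eta$ of the smallest mean.
\end{lemma}

\section{Proper hypothesis selection in optimal time}

This section proves Theorem~\ref{thm:proper}.
We define the basic objects at a general level $\theta\in(0,1]$.
Proper selection uses only $\theta=1/2$, and the other levels are needed in Section~\ref{sec:improper}.

\subsection{Tilted medians and balanced tests}

Let $\pi$ be a probability vector on $[n]$, and put $m=\sum_i\pi_ih_i$.
For a point $x$ and $z\ge0$, let
\[
 F_x(z)=\sum_{i:\,h_i(x)>z}\pi_i\Bigl(\frac32-\frac{z}{2h_i(x)}\Bigr).
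\]
This function is nonincreasing and right-continuous, and it vanishes for large $z$.
The \emph{tilted median at level $\theta$} is $u(x)=\min\{z\ge0:F_x(z)\le\theta\}$, and $U$ is the measure with density $u$.
The associated \emph{tests} are
\begin{equation}
\label{eq:tests}
 f_i(x)=\begin{cases}
 0,&h_i(x)<u(x),\\
 s(x),&h_i(x)=u(x),\\[2pt]
 \dfrac32-\dfrac{u(x)}{2h_i(x)},&h_i(x)>u(x),
 \end{cases}
\end{equation}
where $s(x)$ is the least number in $[0,1]$ for which $\sum_i\pi_if_i(x)=\theta$.
Note that $f_i$ is defined even if $\pi_i=0$.
At a given point, $u(x)$ and $s(x)$ can be computed in time linear in the support size of $\pi$ (Appendix~\ref{sec:implementation}), after which each $f_i(x)$ costs $O(1)$.

\begin{lemma}[Tilted-median identities]
\label{lem:identities}
The tie value $s(x)$ exists, and at every point
\[
 0\le f_i\le\tfrac32,\qquad \sum_i\pi_if_i=\theta,\qquad f_iu\le h_i,\qquad\theta u\le m.
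\]
In particular, $|U|\le1/\theta$.
\end{lemma}
\begin{proof}
Let $\pi_=$ be the total weight of the indices with $h_i(x)=u(x)$.
The weighted sum of the tests is $F_x(u)+s\pi_=$, and $F_x(u)\le\theta$.
If $u>0$, then $F_x(u)+\pi_=$ is the left limit of $F_x$ at $u$, which is at least $\theta$.
If $u=0$, then $F_x(0)+\pi_=\ge1\ge\theta$.
Hence $s$ exists.
The inequality $f_iu\le h_i$ follows from $y(3-y)/2\le1$ for $y\in[0,1]$, and averaging it over $\pi$ gives $\theta u\le m$.
\end{proof}

The next lemma shows that tilting does not harm the approximation factor.
For proper selection we need only part (a) with $(c_1,c_2,c_3)=(1,0,0)$.

\begin{lemma}[Pointwise inequalities]
\label{lem:pointwise}
Let $p,h,u\ge0$ be numbers, and let $f$ be given by~\eqref{eq:tests} with any tie value in $[0,1]$.
\begin{enumerate}
\item[(a)] If $c_1,c_2,c_3\ge0$, $c=2c_1+c_2$, and $c_2^2\le4cc_3$, then
\[
 c_1\bigl(|p-u|+|h-u|-3|p-h|\bigr)+c_2|h-u|-(c_2+c_3)|p-h|\le c\,(2f-1)(p-u).
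\]
\item[(b)] $(p-u)_+\le|p-h|+f\cdot(p-u)-\beta(h-u)_++\beta^2h/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
When $h>u$, write $v=1-u/h\in(0,1]$, so that $f=1+v/2$.

(a) By the triangle inequality, the left side is at most $c(|h-u|-|p-h|)$.
Moreover,
\[
 |h-u|-|p-h|\le(2f-1)(p-u)
\]
in each of three cases: $h<u$, where $2f-1=-1$; $h=u$, where $|2f-1|\le1$; and $h>u$ with $p\ge u$, where $2f-1\ge1$.
It remains to treat $p<u<h$.
Here the right side of (a) minus the left side is
\[
 (c+c_3)(h-p)-c_2(h-u)-c(1+v)(u-p),
\]
an affine function of $p\in[0,u]$.
At $p=u$ it equals $(2c_1+c_3)(h-u)\ge0$.
At $p=0$ it equals $h(c_3-c_2v+cv^2)$, which is nonnegative because $c_2^2\le4cc_3$.

(b) If $h<u$, use $(p-u)_+\le|p-h|$. If $h=u$, use $0\le f\le1$.
If $h>u$, then $\beta(h-u)-\beta^2h/2\le hv^2/2=v(h-u)/2$, so the right side is at least
\[
 |p-h|+(p-u)+\tfrac v2(p-h).
\]
This is always at least $p-u$.
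For $p<u$ it equals $h-u-\frac v2(h-p)\ge(h-u)/2\ge0$.
\end{proof}

\subsection{Importance weights and committees}

Draw $J\sim\pi$ and then $X\sim H_J$, so that $h_J(X)>0$ almost surely.
With $\chi(z)=\min\{1,3-2z\}$, define
\begin{equation}
\label{eq:rho}
 \rho=\frac{f_J(X)}{\theta}\,\chi(f_J(X)),\qquad
 \rho_i=\frac{f_J(X)}{\theta}\min\Bigl\{\chi(f_J(X)),\frac{h_i(X)}{h_J(X)}\Bigr\}.
\end{equation}
These weights do not involve $m(X)$, which a small sample of hypotheses cannot estimate reliably.

\begin{lemma}[Importance weights]
\label{lem:rho}
For every bounded measurable $G$ and every $i\in[n]$,
\begin{equation}
\label{eq:rho-properties}
 0\le\rho_i\le\rho\le1/\theta,\qquad
 \E[\rho\,G(X)]=\int G\,dU,\qquad
 \E\rho_i=\int\min\{u,h_i\}.
\end{equation}
Both expressions in~\eqref{eq:rho} are $(4/\theta)$-Lipschitz functions of $f_J(X)\in[0,3/2]$.
\end{lemma}
\begin{proof}
If $f_J(X)>0$, then $\chi(f_J(X))=u(X)/h_J(X)$.
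Hence $\rho=f_Ju/(\theta h_J)$ and $\rho_i=f_J\min\{u,h_i\}/(\theta h_J)$, evaluated at $X$.
The range follows from $f_Ju\le h_J$.
The same inequality shows that $f_ju=0$ wherever $h_j=0$, so
\[
 \E[\rho\,G(X)]=\frac1\theta\int\sum_j\pi_jf_j\,uG=\int uG.
\]
The calculation for $\rho_i$ is identical.
Finally, each of $\theta\rho$ and $\theta\rho_i$ is $f_J(X)$ times a $2$-Lipschitz function of $f_J(X)$ with values in $[0,1]$.
\end{proof}

A \emph{committee} consists of $k$ independent indices $I_1,\ldots,I_k\sim\pi$.
Let $\hat\pi$ be their empirical distribution, and let $\hat m,\hat u,\hat f_i$ be defined from $\hat\pi$ at the same level $\theta$.
Put
\[
 \Delta(x)=\sup_{z}\Bigl|\sum_i(\pi_i-\hat\pi_i)\one\{h_i(x)\le z\}\Bigr|.
\]
Integrating over level sets shows that every nondecreasing $G$ with values in $[0,c]$ satisfies
\begin{equation}
\label{eq:monotone}
 \Bigl|\sum_i(\pi_i-\hat\pi_i)G(h_i(x))\Bigr|\le c\,\Delta(x).
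\end{equation}
This bound is deterministic, so $G$ may depend on the committee.

\begin{lemma}[Stability under sampling]
\label{lem:stability}
We have $\E\int(p+u+\hat u)\Delta\le7/(\theta\sqrt k)$.
If $J\sim\pi$, $X\sim H_J$, and $Y\sim P$ are drawn independently of the committee, then
\[
 \E\Bigl[(f_J-\hat f_J)^2(X)+\sum_i\pi_i(f_i-\hat f_i)^2(X)+\sum_i\pi_i(f_i-\hat f_i)^2(Y)\Bigr]
 =O\Bigl(\frac1{\theta\sqrt k}\Bigr).
\]
\end{lemma}
\begin{proof}
Fix a point $x$. Lemma~\ref{lem:dkw} gives $\E\Delta\le2/\sqrt k$.
Replacing $I_1$ by an independent copy changes $\Delta$ by at most $1/k$, so by symmetry
\[
 \E[\hat m\Delta]=\E[h_{I_1}\Delta]\le m\,(\E\Delta+1/k)\le3m/\sqrt k.
\]
The first claim follows from $u\le m/\theta$ and $\hat u\le\hat m/\theta$ by integration.

The test vectors at $x$ are comparable.
Indeed, $u<\hat u$ implies $f_i\ge\hat f_i$ for all $i$, the case $u>\hat u$ is symmetric, and for $u=\hat u$ only the tie values differ.
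Since $\sum_i\pi_if_i=\theta=\sum_i\hat\pi_i\hat f_i$, inequality~\eqref{eq:monotone} gives
\[
 \sum_i\pi_i|f_i-\hat f_i|=\Bigl|\sum_i(\hat\pi_i-\pi_i)\hat f_i\Bigr|\le\tfrac32\Delta.
\]
Thus $\sum_i\pi_i(f_i-\hat f_i)^2\le\frac94\Delta$, which bounds the second and third terms.

For the first term, observe that $h_i|f_i-\hat f_i|\le\frac32(u+\hat u)$.
This is clear if $h_i\le\max\{u,\hat u\}$, and otherwise the left side equals $|u-\hat u|/2$.
Therefore
\[
 \E(f_J-\hat f_J)^2(X)=\E\int\sum_i\pi_ih_i(f_i-\hat f_i)^2\le\frac94\,\E\int(u+\hat u)\Delta,
\]
and the first claim finishes the proof.
\end{proof}

\subsection{Lazy multiplicative weights}
\label{sec:lazy}

We describe the update rule for $N\in\{n,n+1\}$ abstract experts, each with initial weight $w_i=1$.
At the start of a round, define the update rates and the distribution over experts by
\[
 \lambda_i=\frac{1+w_i}{L+w_i}\in\Bigl[\frac1L,1\Bigr],\qquad
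 \nu_i=\frac{w_i\lambda_i}{\sum_jw_j\lambda_j}.
\]
The round then specifies two random vectors, a \emph{cheap gain} $a$ and a \emph{reference gain} $b$, whose entries are evaluated only when needed.
Independently of them, draw $\xi$ uniformly from $(0,1]$, and let $B_i=\one\{\xi\le\lambda_i\}$ and $Z=\one\{\xi\le1/L\}$.
For every $i$ with $B_i=1$, set
\begin{equation}
\label{eq:update}
 y_i=\eta\bigl(a_i+ZL\lambda_i(b_i-a_i)-2\kappa\eta\bigr),\qquad w_i\gets\frac{w_i}{1-y_i}.
\end{equation}
If now $\sum_iw_i>2N$, halve all weights.
Here $\kappa\ge1$ is an absolute constant, and $c_0$ is small enough that $24\kappa\eta^2\le1$.

Write $\E_t$ for expectation conditional on everything before round $t$; we drop the subscript $t$ from other symbols when the round is fixed.
Let $N_t=|\{i:2\lambda_i\ge\xi\}|$, and note that $N_t=N$ when $Z=1$.
We require that in every round
\begin{align}
 \eta\bigl(|a_i|+L|b_i-a_i|\bigr)&\le\tfrac14\quad\text{for all }i,\tag{G1}\label{G1}\\
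 \E_t\sum_i\nu_i\Bigl[b_i+6\eta\bigl(a_i^2+L(b_i-a_i)^2\bigr)\Bigr]&\le\kappa\eta.\tag{G2}\label{G2}
\end{align}

\begin{lemma}[Gain and work bounds]
\label{lem:lazy}
Assume \eqref{G1} and \eqref{G2}, and fix a set of at most two experts in advance.
With probability at least $1-4\cdot2^{-\ell}$, there are fewer than $\ell$ halvings, $\sum_{t=1}^TN_t\le13NT/L$, and each of the fixed experts satisfies
\[
 \frac1T\sum_{t=1}^T\E_tb_{t,i}\le(2\kappa+3)\eta.
\]
\end{lemma}
\begin{proof}
By \eqref{G1}, $|y_i|\le1/2$.
So the weights stay positive and at most double in an update, and $W=\sum_iw_i\le2N$ at the end of each round.
Since $Z\le B_i$, averaging over $\xi$ gives
\[
 \E_\xi[B_iy_i]=\eta\lambda_i(b_i-2\kappa\eta),\qquad
 \E_\xi[B_iy_i^2]\le3\eta^2\lambda_i\bigl(a_i^2+L(b_i-a_i)^2+4\kappa^2\eta^2\bigr).
\]

\emph{Halvings.}
We have $1/(1-y)\le1+y+2y^2$ for $|y|\le1/2$.
By \eqref{G2}, the expected change of $W$ before halving is therefore at most
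\[
 \eta\Bigl(\sum_jw_j\lambda_j\Bigr)\bigl(\kappa\eta-2\kappa\eta+24\kappa^2\eta^3\bigr)\le0.
\]
If $r_t$ counts the halvings through round $t$, then $2^{r_t}W$ is a nonnegative supermartingale starting at $N$.
Just after a halving, $W>N$.
Ville's inequality thus gives $\Pr\{r_T\ge\ell\}\le2^{-\ell}$.

\emph{Work.}
We have $\E_tN_t\le2\sum_i(1+w_i)/L\le6N/L$ and $N_t\le N$, so $\E_te^{N_t/N}\le e^{12/L}$.
By Markov's inequality, $\sum_tN_t/N\le12T/L+\ell\le13T/L$ except with probability $e^{-\ell}$.

\emph{Gain.}
Consider the potential $\Phi(z)=z^{1/L}(1+z)^{1-1/L}$.
It is a weighted geometric mean of affine functions, hence concave on $(0,\infty)$, and it satisfies $\Phi(2z)\le2\Phi(z)$.
At $z=1/w_i$,
\[
 \frac{z\Phi'(z)}{\Phi(z)}=\frac1L+\frac{1-1/L}{1+w_i}=\frac1{L\lambda_i}.
\]
The update replaces $z$ by $z(1-B_iy_i)$.
Writing $g_t=\E_tb_{t,i}-2\kappa\eta$, concavity gives
\[
 \E_t\Phi\bigl(z(1-B_iy_i)\bigr)\le\Phi(z)\Bigl(1-\frac{\E_t[B_iy_i]}{L\lambda_i}\Bigr)\le\Phi(z)\,e^{-\eta g_t/L}.
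\]
It follows that
\[
 2^{-r_t}\,\Phi(1/w_i)\exp\Bigl(\frac\eta L\sum_{t'\le t}g_{t'}\Bigr),
\]
with $w_i$ taken at the end of round $t$, is a nonnegative supermartingale starting at $\Phi(1)\le2$.
Except with probability $2^{-\ell}$, its final value is at most $2^{\ell+1}$.
Also $\Phi(1/w_i)\ge(2N)^{-1/L}\ge2^{-\ell}$, because $L\ell\ge\log(4n)$.
When $r_T<\ell$, we conclude that $\exp(\frac\eta L\sum_tg_t)\le2^{3\ell}$, and so $\sum_tg_t\le3L\ell/\eta=3\eta T$.
A union bound completes the proof.
\end{proof}

\subsection{The iterative procedure}
\label{sec:procedure}

Each round has weights $\pi$ on $[n]$ and a level $\theta\in[\beta,1]$, and it draws a fresh committee from $\pi$.
Its \emph{reference weights} are
\[
 \pi^\circ=\begin{cases}
 \pi,&\text{if }\beta\le1/K\quad\text{(the \emph{fine regime})},\\
 \hat\pi,&\text{if }\beta>1/K\quad\text{(the \emph{coarse regime})}.
 \end{cases}
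\]
The regime is the same in all rounds.
Let $u^\circ,U^\circ,f_i^\circ$ be defined from $\pi^\circ$.
Draw $J\sim\pi^\circ$, $X\sim H_J$, and $Y\sim P$.
Let $\rho^\circ,\rho_i^\circ$ be given by~\eqref{eq:rho} with the test value $f^\circ_J(X)$, and $\hat\rho,\hat\rho_i$ by the same formulas with $\hat f_J(X)$.
Conditional on the committee, $\rho^\circ$ and $\rho_i^\circ$ satisfy~\eqref{eq:rho-properties} for $U^\circ$.
The range bound in~\eqref{eq:rho-properties} holds for $\hat\rho,\hat\rho_i$ as well.

In the coarse regime the committee is accurate enough to need no correction.
There, Lemmas~\ref{lem:rho} and~\ref{lem:stability} show that $\Gamma=\Delta(Y)+\hat\rho\,\Delta(X)$ satisfies
\begin{equation}
\label{eq:gamma}
 \E_t\Gamma=\E_t\int(p+\hat u)\Delta\le\frac7{\theta K^4}\le7\beta^3.
\end{equation}

\paragraph{Gains and distance estimates.}
For proper selection, the experts are the $n$ hypotheses, $\pi=\nu$, and $\theta=1/2$.
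We use
\begin{equation}
\label{eq:gains}
\begin{aligned}
 b_i&=(2f_i^\circ(Y)-1)-\rho^\circ\,(2f_i^\circ(X)-1),\\
 a_i&=(2\hat f_i(Y)-1)-\hat\rho\,(2\hat f_i(X)-1).
\end{aligned}
\end{equation}
The distance from $U^\circ$ to $H_i$ is estimated by
\[
 S_{t,i}=\frac12+\Bigl(\frac{\hat\rho}2-\hat\rho_i\Bigr)
 +ZL\Bigl[\Bigl(\frac{\rho^\circ}2-\rho_i^\circ\Bigr)-\Bigl(\frac{\hat\rho}2-\hat\rho_i\Bigr)\Bigr].
\]
By Lemma~\ref{lem:rho}, for every $i$,
\[
 |S_{t,i}|\le R_t:=2+\bigl\lceil12ZL\,|f_J^\circ(X)-\hat f_J(X)|\bigr\rceil.
\]
The round does not compute these $n$ estimates.
It stores $X$, $J$, $Z$, $\hat f_J(X)$, and, if $Z=1$, also $f_J^\circ(X)$.
Any $S_{t,i}$ can later be evaluated from this record in constant time.

After the last round, we build an array containing $R_t$ copies of each $t$.
A \emph{pull of arm $i$} draws a uniform entry $t$ of the array and returns $S_{t,i}/R_t\in[-1,1]$.
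It takes constant time, uses no new target sample, and has mean $\overline S_i/\overline R$, where
\[
 \overline S_i=\frac1T\sum_tS_{t,i},\qquad\overline R=\frac1T\sum_tR_t.
\]

\begin{algorithm}[htbp]
\caption{Proper hypothesis selection via tilted medians}
\label{alg:proper}
\DontPrintSemicolon
\KwIn{Oracles for $P,H_1,\ldots,H_n$, and parameters $\eps,\delta$.}
\KwOut{A member of $\cH$.}
Set $\theta=1/2$, and $w_i=1$ for all $i\in[n]$\;
\For{$t=1,\ldots,T$}{
 Draw a committee from $\pi=\nu$, and then $J\sim\pi^\circ$, $X\sim H_J$, $Y\sim P$, and $\xi$\;
 Compute the committee's tilted median and tie value at $X$ and at $Y$\;
 \lIf{$\xi\le1/L$}{compute these quantities for $\pi^\circ$ as well}
 Apply~\eqref{eq:update}, with the gains~\eqref{eq:gains}, to every $i$ with $\lambda_i\ge\xi$\;
 \lIf{$\sum_iw_i>2n$}{halve all weights}
 Store the record of the round\;
}
Build the array, run median elimination on the $n$ arms to obtain $\hat i$, and return $H_{\hat i}$\;
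\end{algorithm}

\paragraph{An average round takes sublinear time.}
With the data structures of Appendix~\ref{sec:implementation}, round $t$ costs $O(k\sqrt n+N_t)$, plus $O(n)$ for a halving.
This includes the computation for $\pi^\circ$, which occurs only when $N_t=N$.
By~\eqref{eq:parameters}, on the event of Lemma~\ref{lem:lazy} the loop takes time
\begin{equation}
\label{eq:time}
 O(nT/L+n\ell)=O(n\eps^{-2}\log(2/\delta)).
\end{equation}
To obtain a worst-case bound, each of our algorithms stops and returns $H_1$ once its time exceeds a sufficiently large multiple of $n\eps^{-2}\log(2/\delta)$.
We analyze the process without this cutoff, which is never reached on the success events below.

\subsection{Analysis of the algorithm}

\subsubsection{Validity of the updates}

\begin{lemma}
\label{lem:valid}
The gains~\eqref{eq:gains} satisfy \eqref{G1} and \eqref{G2} for a sufficiently large absolute constant $\kappa$.
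\end{lemma}
\begin{proof}
We have $|a_i|,|b_i|\le6$.
In the fine regime, \eqref{G1} follows from $\eta L\le\beta/216$.
The balance identity of Lemma~\ref{lem:identities} gives $\sum_i\pi_ib_i=0$, and Lemma~\ref{lem:rho} gives
\[
 |b_i-a_i|\le2|f_i-\hat f_i|(Y)+4|f_i-\hat f_i|(X)+16|f_J-\hat f_J|(X).
\]
By Lemma~\ref{lem:stability}, $L\,\E_t\sum_i\pi_i(b_i-a_i)^2=O(L/\sqrt k)=O(1)$, and \eqref{G2} follows.

In the coarse regime $a=b$, so \eqref{G1} holds.
Inequality~\eqref{eq:monotone} gives $|\sum_i\pi_i(2\hat f_i-1)|\le3\Delta$ at every point.
Hence $\sum_i\pi_ib_i\le3\Gamma$, and \eqref{G2} follows from~\eqref{eq:gamma}.
\end{proof}

\subsubsection{Concentration of the distance estimates}

Define the average distances
\[
 \oD_i=\frac1T\sum_t\E_t\,\tfrac12\|U_t^\circ-H_i\|_1,\qquad
 \oD_P=\frac1T\sum_t\E_t\,\tfrac12\|U_t^\circ-P\|_1.
\]
The conditional expectations here average over the committee.

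\begin{lemma}
\label{lem:concentration}
With probability at least $1-2^{-\ell}$, we have $\overline R=O(1)$ and $|\overline S_i-\oD_i|=O(\eta)$ for all $i\in[n]$.
\end{lemma}
\begin{proof}
Since $Z$ is independent of the other draws and has mean $1/L$, Lemma~\ref{lem:rho} gives
\[
 \E_tS_{t,i}=\E_t\Bigl[\frac{1+|U_t^\circ|}2-\int\min\{u_t^\circ,h_i\}\Bigr]=\E_t\,\tfrac12\|U_t^\circ-H_i\|_1.
\]
In the coarse regime, $R_t=2$.
In the fine regime, $R_t\le20L$, and $\E_tR_t^2=O(1+L/\sqrt k)=O(1)$ by Lemma~\ref{lem:stability}.
In both cases $\eta R_t\le1/2$.

Let $\zeta_t$ be one of the $2n+1$ sequences $\pm(S_{t,i}-\E_tS_{t,i})$ and $R_t-\E_tR_t$.
Then $|\eta\zeta_t|\le1$ and $\E_t\zeta_t^2\le C$ for an absolute constant $C$.
Since $e^z\le1+z+z^2$ on $[-1,1]$, we get $\E_te^{\eta\zeta_t}\le e^{C\eta^2}$.
Markov's inequality now yields
\[
 \Pr\Bigl\{\sum_t\zeta_t>(C+2)\eta T\Bigr\}\le e^{-2L\ell}\le\frac{2^{-\ell}}{4n}.
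\]
A union bound over the sequences proves the lemma.
\end{proof}

\subsubsection{Approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Apply Lemma~\ref{lem:lazy} to the expert $i^*$.
With probability at least $1-6\cdot2^{-\ell}\ge1-\delta$, its conclusion holds together with those of Lemmas~\ref{lem:concentration} and~\ref{lem:elimination}.
We work on this event.
The loop takes time~\eqref{eq:time}, the array has length $O(T)=O(nT/L)$, and median elimination takes time $O(n\ell/\eta^2)$.
The number of target samples is $T$.

By Lemma~\ref{lem:rho}, $\E_tb_{t,i}=\E_t\int(2f_{t,i}^\circ-1)(p-u_t^\circ)$.
Integrate Lemma~\ref{lem:pointwise}(a) with $h=h_{i^*}$, take conditional expectations, and average over $t$.
The gain bound of Lemma~\ref{lem:lazy} gives
\begin{equation}
\label{eq:master}
 c_1(\oD_P+\oD_{i^*}-3\OPT)+c_2\oD_{i^*}-(c_2+c_3)\OPT\le(2\kappa+3)\eta
\end{equation}
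simultaneously for all triples allowed in Lemma~\ref{lem:pointwise}(a) with $2c_1+c_2\le2$.

Median elimination guarantees $\overline S_{\hat i}\le\overline S_{i^*}+\eta\overline R$, and therefore
\begin{equation}
\label{eq:selected}
 \oD_{\hat i}\le\oD_{i^*}+O(\eta).
\end{equation}
The triangle inequality, \eqref{eq:selected}, and~\eqref{eq:master} with the triple $(1,0,0)$ give
\[
 \TV(P,H_{\hat i})\le\oD_P+\oD_{\hat i}\le\oD_P+\oD_{i^*}+O(\eta)\le3\OPT+O(\eta).\qedhere
\]
\end{proof}

\section{Mixtures and improper selection}

\subsection{Mixtures}

Mixtures with factor $3-2/n$ are obtained in~\cite{AACS26,AACSSZ26} from scores that underestimate the distances $\TV(P,H_i)$.
We also convert scores into weights, but two changes are needed.
The tilted tests do not guarantee $\oD_{i^*}\le\OPT+O(\eta)$, so we add a quadratic correction.
We also lack the time to estimate every score accurately, so we keep all weights but one of order $1/n$.

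\begin{proof}[Proof of Theorem~\ref{thm:other}(a)]
The case $n=1$ is trivial.
For $n=2$, use the algorithm of~\cite{AACSSZ26}, which attains factor $3-2/n$ with $O(\eps^{-2}\log(n/\delta))$ samples in $O(n\eps^{-2}\log(n/\delta))$ time.
If $\eps\ge4/n$, Theorem~\ref{thm:proper} with accuracy $\eps/2$ suffices, since $\OPT\le1$.
We may therefore assume $n\ge3$ and $\eta\le1/n$.

\emph{Scores.}
Run Algorithm~\ref{alg:proper} and work on its success event.
Pull each arm $j$ another $\ell/\eta^2$ times, and let $\hat D_j$ be $\overline R$ times the empirical mean.
Except with probability $2^{-\ell}$,
\begin{equation}
\label{eq:scores}
 |\hat D_{\hat i}-\oD_{\hat i}|+|\hat D_{i^*}-\oD_{i^*}|+\frac1n\sum_j|\hat D_j-\oD_j|=O(\eta).
\end{equation}
Indeed, by Hoeffding's inequality a fixed $\hat D_j$ differs from $\overline S_j$ by more than $2\eta\overline R$ with probability at most $2e^{-2\ell}$.
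By the same inequality and a union bound over sign patterns, the average absolute difference exceeds $2\eta\overline R$ with probability at most $2^ne^{-2n\ell}$.
Lemma~\ref{lem:concentration} then gives~\eqref{eq:scores}.
The total failure probability is at most $7\cdot2^{-\ell}\le\delta$.
Define the scores $\sigma_j=\max\{\hat D_j,\hat D_{\hat i},\eta\}=O(1)$.
The smallest score is $\sigma_{\hat i}>0$, and~\eqref{eq:selected} gives $\sigma_{i^*}\le\oD_{i^*}+O(\eta)$.

\emph{Weights.}
For $\alpha\in[0,1]$, write $z=\alpha-1/n$ and $\omega(\alpha)=1+2z-z_+^2$.
The function $\omega$ is positive, increasing, and $2$-Lipschitz.
It satisfies
\begin{equation}
\label{eq:tangent}
 \frac\alpha{\omega(\alpha)}\le\frac1n+\Bigl(1-\frac2n\Bigr)z.
\end{equation}
To check this, multiply the right side by $\omega(\alpha)$ and subtract $\alpha$.
The result is $2(1-\frac2n)z^2-z_+^2(\frac1n+(1-\frac2n)z)$, which is nonnegative because $1-\frac1n\le2(1-\frac2n)$.

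Put $\tau_0=\sigma_{\hat i}/(1-2/n)$, and start with $\alpha_j=0$ for all $j$.
While $\sum_j\alpha_j<1$ and $\min_j\sigma_j\omega(\alpha_j)\le\tau_0$, add $\eta$ to the weight of a minimizing index.
As $1/\eta$ is an integer, the total never exceeds $1$, and the loop takes $O(n/\eta)$ time.
At the end, let
\[
 r=1-\sum_j\alpha_j,\qquad\tau=\min\Bigl\{\tau_0,\min_j\sigma_j\omega(\alpha_j)\Bigr\}.
\]
The output weights $\alpha'$ are obtained from $\alpha$ by adding $r$ to coordinate $\hat i$.

An index is incremented only while $\omega(\alpha_j)\le n/(n-2)\le1+6/n$.
Since $\omega\ge1+z$ for $z\ge0$, every $\alpha_j$ is at most $7/n+\eta\le8/n$.
The minimum in the loop never decreases, so considering the last increment of $j$ gives $\sigma_j\omega(\alpha_j)\le\tau+O(\eta)$ whenever $\alpha_j>0$.
If $r>0$, then $\tau=\tau_0$.
Now~\eqref{eq:scores} and~\eqref{eq:tangent} give
\begin{align*}
 \sum_j\alpha'_j\oD_j&\le\sum_j\alpha_j\sigma_j+r\sigma_{\hat i}+O(\eta)\\
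 &\le\tau\Bigl(1-\Bigl(1-\frac2n\Bigr)r\Bigr)+r\Bigl(1-\frac2n\Bigr)\tau+O(\eta)
 =\tau+O(\eta)\le\omega(\alpha'_{i^*})\oD_{i^*}+O(\eta).
\end{align*}

\emph{Approximation.}
Abbreviate $\alpha=\alpha'_{i^*}$, $z=\alpha-1/n$, $D=\oD_{i^*}$, and $d=\OPT$.
Using $\TV(P,H_j)\le\oD_P+\oD_j$ for $j\ne i^*$, we obtain
\[
 \sum_j\alpha'_j\TV(P,H_j)-\Bigl(3-\frac2n\Bigr)d
 \le(1-\alpha)(\oD_P+D-3d)+(2z-z_+^2)D-2zd+O(\eta).
\]
If $z\le0$, the right side equals
\[
 (1-1/n)(\oD_P+D-3d)+|z|(\oD_P-D-d)+O(\eta),
\]
which is at most $O(\eta)$ by~\eqref{eq:master} and the triangle inequality.
If $z>0$, apply~\eqref{eq:master} with $(c_1,c_2,c_3)=(1-\alpha,\,2z-z^2,\,z^2)$.
This triple is allowed, because $2c_1+c_2=2-2/n-z^2$ and $(1-z/2)^2+z^2\le5/4\le2-2/n$.
In both cases, convexity of total variation distance finishes the proof.
\end{proof}

\subsection{Improper selection}
\label{sec:improper}

Factor $2$ requires control of the mass of $U$.
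Both~\cite{AACSSZ26} and~\cite{KST26} achieve this by varying the quantile, and we adopt from~\cite{KST26} an additional expert $0$ whose gain is the excess mass.
We run the lazy updates on the experts $\{0,\ldots,n\}$, and in each round set
\[
 \pi_i=\frac{\nu_i}{1-\nu_0}\quad(i\in[n]),\qquad
 \theta=\min\Bigl\{1,\ \beta+\frac{\nu_0}{1-\nu_0}\Bigr\}.
\]
The draws are those of Section~\ref{sec:procedure}, and the reference gains are
\begin{equation}
\label{eq:improper-gains}
 b_0=\rho^\circ-1,\qquad
 b_i=f_i^\circ(Y)-\rho^\circ f_i^\circ(X)-\beta(1-\rho_i^\circ)\quad(i\in[n]).
\end{equation}
The cheap gains $a$ are given by the same formulas with hats in place of circles, with one exception.
In the fine regime, call a round \emph{light} if $\theta<1/L$.
A light round sets $a=0$, and in~\eqref{eq:improper-gains} it uses
\[
 \rho^\circ=\frac{u(X)}{m(X)},\qquad\rho_i^\circ=\frac{\min\{u(X),h_i(X)\}}{m(X)}.
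\]
These weights also satisfy~\eqref{eq:rho-properties}, since $X$ has density $m$ and $\theta u\le m$.
Thus in every round, conditional on the past and the committee,
\begin{equation}
\label{eq:improper-means}
 \E b_0=|U^\circ|-1,\qquad
 \E b_i=\int f_i^\circ\,(p-u^\circ)-\beta\int(h_i-u^\circ)_+.
\end{equation}

\begin{lemma}
\label{lem:valid-improper}
These gains satisfy \eqref{G1} and \eqref{G2} for a sufficiently large absolute constant $\kappa$.
\end{lemma}
\begin{proof}
Since $\theta\ge\beta$, we have $|a_i|,|b_i|\le4/\beta$.
The left side of \eqref{G1} is therefore at most $12\beta L\le1/4$ in the fine regime, and at most $4\beta\le1/4$ in the coarse regime.

For \eqref{G2}, first condition on the past and the committee.
Let $\nu^\circ_0=\nu_0$ and $\nu^\circ_i=(1-\nu_0)\pi_i^\circ$, so that $\nu^\circ=\nu$ in the fine regime, and put
\[
 A=\sum_{i\ge1}\nu_i^\circ\int(u^\circ-h_i)_+.
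\]
Using~\eqref{eq:improper-means}, the balance identity, and $\int(h_i-u^\circ)_+=\int(u^\circ-h_i)_++1-|U^\circ|$, we find
\begin{equation}
\label{eq:drift}
 \E\sum_i\nu_i^\circ b_i=-\beta A+(1-|U^\circ|)\bigl[(1-\nu_0)(\theta-\beta)-\nu_0\bigr]\le-\beta A.
\end{equation}
Here the bracket vanishes if $\theta<1$; if $\theta=1$, it is nonpositive and $|U^\circ|\le1$.
Next, for $i\ge1$,
\begin{equation}
\label{eq:square}
 b_i^2\le3\bigl[f_i^\circ(Y)^2+(\rho^\circ)^2f_i^\circ(X)^2+\beta^2(1+(\rho^\circ)^2)\bigr].
\end{equation}
Since $\sum_i\pi_i^\circ(f_i^\circ)^2\le3\theta/2$ and $\max\{\beta^2,\nu_0\}\le\theta$, this gives
\begin{equation}
\label{eq:second}
 \sum_i\nu_i^\circ b_i^2\le9\theta\bigl(1+(\rho^\circ)^2\bigr).
\end{equation}
If $\theta<1$, then $\nu_0<1/2$, so $\sum_i\pi_i^\circ\int(u^\circ-h_i)_+\le2A$.
Consequently $|U^\circ|\le1+2A$ for every $\theta$.
As $\theta\,\E(\rho^\circ)^2\le\E\rho^\circ=|U^\circ|$, the right side of~\eqref{eq:second} has expectation at most $18(1+A)$.
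We now distinguish three cases.

\emph{Light rounds.}
Where $u\le2m$, we have $\theta u^2/m\le4\theta m$.
Where $u>2m$, we have $\theta u^2/m\le u\le2(u-m)\le2\sum_i\pi_i(u-h_i)_+$.
Thus $\theta\,\E(\rho^\circ)^2\le4\theta+4A$.
By~\eqref{eq:drift} and~\eqref{eq:second}, the left side of \eqref{G2} is at most
\[
 -\beta A+54\eta L(5\theta+4A)\le270\eta,
\]
because $L\theta<1$ and $216\eta L\le\beta$.

\emph{Other rounds of the fine regime.}
By Lemma~\ref{lem:rho},
\[
 |b_i-a_i|\le|f_i-\hat f_i|(Y)+\frac1\theta|f_i-\hat f_i|(X)+\frac{10}\theta|f_J-\hat f_J|(X),
\]
with only the last term present for $i=0$.
Since $\theta\ge1/L$, Lemma~\ref{lem:stability} gives
\[
 L\,\E_t\sum_i\nu_i(b_i-a_i)^2=O(L\theta^{-3}k^{-1/2})=O(1).
\]
With $a_i^2\le2b_i^2+2(b_i-a_i)^2$, the left side of \eqref{G2} is at most $-\beta A+216\eta(1+A)+O(\eta)$.
This is at most $O(\eta)$, because $216\eta\le\beta$.

\emph{The coarse regime.}
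Here $a=b$, and we must replace $\nu^\circ$ by $\nu$.
The weight $\hat\rho_i$ is a nondecreasing function of $h_i(X)$ with values in $[0,\hat\rho]$.
Applying~\eqref{eq:monotone} to the three terms of~\eqref{eq:improper-gains} gives $\sum_i\nu_ib_i\le\sum_i\nu_i^\circ b_i+3\Gamma$.
It also gives $\sum_i\pi_i\hat f_i^2\le\frac32\theta+\frac94\Delta$.
By~\eqref{eq:square}, the bound~\eqref{eq:second} therefore holds for $\nu$ after adding $7\Gamma/\beta$ to its right side.
Hence the left side of \eqref{G2} is at most
\[
 \E_t\bigl[-\beta A+108\eta(1+A)+(3+42\beta)\Gamma\bigr],
\]
which is at most $O(\eta)$ by~\eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}(b)]
Run $T$ rounds, and apply Lemma~\ref{lem:lazy} to the experts $0$ and $i^*$.
Its event has probability at least $1-\delta$, and on it the running time is~\eqref{eq:time}.
Let $\overline U=\frac1T\sum_t\E_tU_t^\circ$, with density $\overline u$.
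By~\eqref{eq:improper-means}, the gain bound for expert $0$ says that $|\overline U|\le1+O(\eta)$.
Convexity, Lemma~\ref{lem:pointwise}(b), and the gain bound for $i^*$ give
\[
 \int(p-\overline u)_+\le\frac1T\sum_t\E_t\int(p-u_t^\circ)_+
 \le2\OPT+\frac1T\sum_t\E_tb_{t,i^*}+\frac\eta2\le2\OPT+O(\eta).
\]

The sampler performs independent trials.
A trial picks $t\in[T]$ uniformly, recovers $\pi$ and $\theta$ for that round, and forms $\pi^\circ$ with a fresh committee.
It draws $J\sim\pi^\circ$ and $X\sim H_J$, and accepts $X$ with probability $\beta\rho^\circ\le1$, where $\rho^\circ$ is given by~\eqref{eq:rho}.
A trial takes $O(n)$ time (Appendix~\ref{sec:implementation}).
By Lemma~\ref{lem:rho}, it accepts a point in a set $E$ with probability $\beta\overline U(E)$.
The sampler returns the first accepted point among $M=\beta^{-1}\log(1/\eta)$ trials, or a draw from $H_1$ if all of them fail.
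This takes $O(n\eps^{-1/2}\log(2/\eps))$ time.

Let $Q$ be the law of the output, with density $q$.
The function $z\mapsto1-(1-\beta z)^M$ is increasing and concave on $[0,1/\beta]$, vanishes at $0$, and is at least $1-\eta$ at $1$.
So some trial succeeds with probability at least $(1-\eta)\min\{1,|\overline U|\}$, and
\[
 q\ge\frac{1-\eta}{\max\{1,|\overline U|\}}\,\overline u\ge(1-O(\eta))\,\overline u.
\]
Therefore $\TV(P,Q)=\int(p-q)_+\le\int(p-\overline u)_++O(\eta)\le2\OPT+O(\eta)$.
\end{proof}

\section{A matching lower bound}

We use random sign perturbations of the uniform distribution, as in~\cite{Pan08}, so that evaluating $h_i$ at a target sample amounts to tossing the $i$th of $n-1$ coins.
The change of measure then follows the lower bound for best-arm identification in~\cite{MT04}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the expected number of oracle calls is at most $B\ge1$ on every instance with $P\in\cH$.
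Let $\gamma=5\eps\le1/2$, and choose an integer $M\ge8(8B)^2$.
The domain consists of the pairs $(z,y)$ with a \emph{label} $z\in[M]$ and a vector $y=(y_2,\ldots,y_n)\in\{\pm1\}^{n-1}$, and $\mu$ is the uniform distribution.
For independent uniform signs $s_i(z)$, set
\[
 h_1=1,\qquad h_i(z,y)=1+\gamma s_i(z)y_i\quad(2\le i\le n).
\]
These are probability densities with uniformly distributed labels, and $\TV(H_1,H_i)=\gamma/2>2\eps$ for $i\ge2$.

Interrupt the algorithm if it attempts more than $8B$ calls, or if a sample has a label that occurred in an earlier sample or query.
In the latter case, the sample is not revealed.
Let $\mathbb P_i$ be the law of the resulting transcript, including the internal randomness, when $P=H_i$ and the signs are random.
Let $E$ be the event that the algorithm finishes without interruption and its output satisfies $\TV(Q,H_1)\le\eps$.
The law of $(h_1,\ldots,h_n)$ under $\mu$ does not depend on the signs.
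Hence neither does the distance from $H_1$ to a mixture with given weights, and $E$ is determined by the transcript.
Each cause of interruption has probability at most $1/8$, so
\[
 \mathbb P_1(E)\ge1-\delta-\tfrac14\ge\tfrac12,\qquad\mathbb P_i(E)\le\delta\quad(i\ge2).
\]

Fix $i\ge2$, and compare the next oracle answer under $\mathbb P_1$ and $\mathbb P_i$, given the transcript so far.
A sample repeats a label with the same probability under both laws.
If its label is new, its vector $y$ is uniform under both, because the signs at that label are still uniform.
The signs remain conditionally independent: a sample $(z,y)$ from $H_j$ with $j\ge2$ gives $s_j(z)y_j$ conditional mean $\gamma$, and a query to $h_j$ reveals one sign.
The two laws of the answer thus differ only at the first query to $h_i$ at the label of a target sample $(z,y)$.
That query reveals $s_i(z)y_i$, which has mean $0$ under $\mathbb P_1$ and mean $\gamma$ under $\mathbb P_i$.

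Let $V_i$ be the number of such queries.
The chain rule and the data-processing inequality for relative entropy give
\[
 \gamma^2\,\E_{\mathbb P_1}V_i
 \ge\frac12\ln\Bigl(\frac1{1-\gamma^2}\Bigr)\E_{\mathbb P_1}V_i
 =\mathrm{KL}(\mathbb P_1\,\|\,\mathbb P_i)
 \ge\frac12\ln\frac1{4\delta(1-\delta)}=\Omega(\log(1/\delta)).
\]
Summing over $i\ge2$ and using $\sum_iV_i\le8B$ proves the theorem.
\end{proof}

The form of the output was used only to ensure that $\TV(Q,H_1)$ is determined by the transcript.
The bound therefore also covers improper outputs whose density, on these instances, is a function of $(h_1(x),\ldots,h_n(x))$ determined by the transcript.
The output of Theorem~\ref{thm:other}(b) is of this kind.
We do not claim the bound for the construction time of arbitrary samplers, since a sampler could store the target samples and postpone all work until its first draw.

\section*{AI Disclosure}
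The results and text of this paper were produced by an AI model, Claude. The proofs have not been independently verified.

\appendix
\section{Implementing a round}
\label{sec:implementation}

\paragraph{Finding the tilted median.}
Fix $x$, and consider the candidates $0$ and $h_i(x)$ for $i$ in the support of $\pi$.
We search for the least candidate $z$ with $F_x(z)\le\theta$.
At each step, find the ordinary median of the remaining candidates by linear-time selection~\cite{BFPRT73} and evaluate $F_x$ there.
If the value is at most $\theta$, record this candidate and discard all candidates at least as large.
Otherwise, discard all candidates at most as large.
We maintain the sums of $\pi_i$ and of $\pi_i/h_i(x)$ over the positive values discarded from above, so a step takes time linear in the number of remaining candidates.
That number halves at each step, and the total time is linear.

If $z=0$, then $u(x)=0$.
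Otherwise, $F_x$ is affine and strictly decreasing from the preceding candidate up to, but excluding, $z$.
Then $u(x)$ is the smaller of $z$ and the point where this affine function equals $\theta$.
One more scan gives the tie value.

\paragraph{Sampling an index.}
Divide $[n]$ into $O(\sqrt n)$ blocks of size $O(\sqrt n)$.
Maintain the sum of $w_i\lambda_i$ in each block, along with the totals of $w_i$ and of $w_i\lambda_i$.
Changing one weight costs $O(1)$.
A draw from $\pi$ scans the block sums and then one block, so a committee costs $O(k\sqrt n)$.
Expert $0$, when present, is kept outside the blocks.

\paragraph{Listing the experts to update.}
For $0\le j\le\log L$, keep the experts with $2^{-j-1}<\lambda_i\le2^{-j}$ in a doubly linked list.
The lists with $2^{-j}\ge\xi$ contain every expert with $\lambda_i\ge\xi$, and they contain at most $N_t$ experts in total.
We scan these lists before changing any weight.
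An update changes $\lambda_i$ by a factor of at most $2$, so the expert can be moved to its new list in constant time.
After a halving, all structures are refreshed in $O(n)$ time.

\paragraph{Recovering an earlier round.}
For the improper sampler, keep a log of all weight updates.
Copy the full weight vector at the start, after each halving, and at the end of any round by which at least $n$ updates have occurred since the last copy.
Each round stores pointers to the latest copy and to its position in the log.
This increases the construction time by only a constant factor, and it lets us reconstruct the weights of any round in $O(n)$ time.

\end{document}
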